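\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Commutators and a theorem of Burger and Mozes]{Commutators in products of trees and a theorem of Burger and Mozes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

By a theorem of H.C. Wang \cite{Wa} from 1967, a lattice in a connected semisimple Lie group with no compact factor has finitely many discrete overgroups. The theorem of Kazhdan and Margulis \cite{KaMa} goes further, and keeps the covolumes of all lattices in such a group away from zero.

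\medskip
Neither statement holds in the automorphism group of a regular tree, where Bass and Kulkarni \cite{BaKu} found infinite ascending chains of lattices. Caprace and Vast \cite{CaVa} recently found such chains in products of trees, with non-discrete projections. Finiteness can be recovered by restricting the local actions. Glasner \cite{Gl} did this for trees of prime degrees, and Burger and Mozes \cite{BuMo2} proved the analogue of Wang's theorem for quasi-primitive local actions of almost simple type. Their proof uses the structure theory of normal subgroups from \cite{BuMo1} and, through Schreier's conjecture, the classification of finite simple groups. Caprace and Le Boudec \cite{CaLB} then proved a far more general theorem, using Chabauty limits and the structure theory of totally disconnected locally compact groups.

\medskip
The purpose of this note is to give a short elementary proof of the theorem of Burger and Mozes, which uses none of these tools. We prove it in the following form.

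\begin{theorem}\label{main}
Let $T_1,T_2$ be locally finite trees and $\Gamma<\Aut T_1\times\Aut T_2$ a cocompact lattice. Suppose that both groups $G_i=\overline{\pr_i(\Gamma)}$ are non-discrete and locally quasi-primitive, and that no local group of $G_1$ has a non-trivial solvable normal subgroup. Then there are only finitely many discrete groups $\Lambda$ with $\Gamma<\Lambda<G_1\times G_2$.
\end{theorem}

Here the \emph{local group} at a vertex $x$ is the permutation group which the stabilizer of $x$ induces on the set $E(x)$ of edges at $x$. A permutation group is \emph{quasi-primitive} if it is transitive and so are all its non-trivial normal subgroups. \emph{Locally quasi-primitive} means that every local group is quasi-primitive.

\medskip
In \cite[Theorem 0.1]{BuMo2} the local groups of both factors are assumed to be independent of the vertex and of almost simple type, that is, to have a unique minimal normal subgroup, which is non-abelian simple. Such groups have no non-trivial solvable normal subgroup, so Theorem~\ref{main} contains that result. In turn it is a special case of \cite[Corollary D]{CaLB}: the contribution of this note is the proof. The more technical \cite[Theorem 2.3]{BuMo2} also follows, in a sharper form (Remark~\ref{sections}).

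\medskip
As in \cite{BuMo2}, the problem is to bound the index $[\Lambda:\Gamma]$. Burger and Mozes do so by comparing simple sections of the local groups of the two trees. We use instead that if two normal subgroups map onto a perfect group, then so does their intersection. This turns a statement about balls of radius $2$ into one about balls of any radius (Lemma~\ref{comm}). The resulting bound \eqref{bound} is explicit, and depends only on the degrees of the trees and on the number of $\Gamma$-orbits of vertices. We do not address \cite[Question 0.2]{BuMo2}, which asks for a covolume bound independent of that number.

\medskip
The fact about perfect groups is standard. It appears, in work on groups acting on trees, as \cite[Lemma 3.2]{Re}. Our use of it is in the spirit of the Thompson--Wielandt theorem (see \cite{Fa}), which also inspired \cite{CaLB}. Three further ingredients originate in \cite{BuMo2}. Proposition~\ref{crit} is a variant of Proposition 1.1 there. Lemma~\ref{free} is Remark 2.5 there, for which we give a direct proof in place of the appeal to \cite{BuMo1}. Finally, the conjugation in the proof of Theorem~\ref{tech} is a shortened form of the argument for Lemma 2.4 there. No result from the papers just cited is assumed below.

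\section{A finiteness criterion}

Throughout, $X_i$ is the vertex set of the locally finite tree $T_i$, and we put $X=X_1\times X_2$ and $G=\Aut T_1\times\Aut T_2$. The stabilizer of a point $z$ in a group $H$ is written $H(z)$. Vertex stabilizers in $G$ and in $\Aut T_i$ are compact and open, so a subgroup is discrete exactly when its vertex stabilizers are finite.

\begin{proposition}\label{crit}
Let $\Gamma<G$ be discrete with finitely many orbits on $X$, and let $n\ge1$. Then only finitely many subgroups $\Lambda<G$ contain $\Gamma$ with index at most $n$.
\end{proposition}

\begin{proof}
The group $\Gamma$ acts properly and cocompactly on a connected graph, so it is finitely generated. Hence the intersection $\Delta$ of its subgroups of index at most $n$ has finite index in $\Gamma$. Choose a finite generating set $S$ of $\Delta$, a finite set $D\subset X$ with $\Delta D=X$, and a point $z\in X$. The set $C=\{g\in G: gz\in D\}$ is compact and $G=\Gamma C$, so that $\Lambda=\Gamma(\Lambda\cap C)$.

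For $\lambda\in\Lambda$, the group $\Gamma\cap\lambda^{-1}\Gamma\lambda$ has index at most $n$ in $\Gamma$, and so contains $\Delta$. Thus $\Lambda\cap C$ is a subset of
\[
F=\{g\in C:\ g\Delta g^{-1}\subset\Gamma\},
\]
and it suffices to see that $F$ is finite. Since $g(\delta y)=(g\delta g^{-1})(gy)$ for $\delta\in\Delta$ and $y\in D$, an element $g\in F$ is determined by the elements $gsg^{-1}$ $(s\in S)$ and the points $gy$ $(y\in D)$. These lie in the finite sets $\Gamma\cap CSC^{-1}$ and $CD$ respectively.
\end{proof}

Indices will be estimated as follows. If a group $B$ acts on a set containing a point $z$, and a subgroup $A<B$ has at most $m$ orbits on this set, then
\begin{equation}\label{index}
[B:A]\le m\,|B(z)|.
\end{equation}
Indeed $Bz$ is a union of at most $m$ orbits $Ab_jz$, and then $B=\bigcup_j Ab_jB(z)$.

\section{Stabilizers in products of trees}

\noindent
{\bf Notation:} The ball of radius $n$ around a vertex $v$ of a tree is $B(v,n)$, and its pointwise stabilizer in a group $H$ is $H_n(v)$. For $\Lambda<G$ and $(x,v)\in X_1\times X_2$, we write $\Lambda_n(x,v)$ for the subgroup of $\Lambda$ which fixes $x$ and every vertex of $B(v,n)$. The action on the edges at $x$ is denoted by
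\[
\rho_x:\Lambda(x)\longrightarrow\Sym E(x).
\]

Theorem~\ref{main} will be deduced from the next statement, which allows all quasi-primitive local groups.

\begin{theorem}\label{tech}
Let $\Lambda<G$ be discrete, with both projections non-discrete and locally quasi-primitive. Suppose that $\Lambda$ has at most $m$ orbits on $X$ and that the degrees of $T_1$ are at most $d$. Put $r=m\cdot d!+1$. Then for every $x\in X_1$,
\[
N(x)=\bigcap_{w\in X_2}\rho_x\big(\Lambda_2(x,w)\big)
\]
is a solvable normal subgroup of the local group $\rho_x(\Lambda(x))$, and it contains $\rho_x(\Lambda_r(x,v))$ for every $v\in X_2$.
\end{theorem}

The solvability comes from a lemma about a single tree.

\begin{lemma}\label{comm}
Let $T$ be an infinite locally finite tree, $H<\Aut T$ a discrete subgroup, and $\rho$ a homomorphism from $H$ to any group. Then the finite group $\bigcap_v\rho(H_2(v))$, where $v$ runs over all vertices, is solvable.
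\end{lemma}

\begin{proof}
Let $M=[M,M]$ be the last term of its derived series. We show by induction on $n\ge2$ that
\[
M\subset\rho(H_n(v))\quad\text{for every vertex } v.
\]
This suffices, since $H(v)$ is finite and so $H_n(v)$ is trivial for large $n$.

The case $n=2$ holds by definition. For the inductive step, write
\[
H_{n+1}(v)=\bigcap_{w\text{ adjacent to }v}H_n(w).
\]
As $n\ge2$, we have $H_n(w)\subset H_1(v)\subset H(w)$ for these $w$, so each $H_n(w)$ is a normal subgroup of $H_1(v)$. Now if $A,A'$ are normal subgroups of $H_1(v)$ whose images contain $M$, then so is $A\cap A'$, because
\[
\rho(A\cap A')\supset\rho([A,A'])\supset[M,M]=M.
\]
Intersecting the finitely many groups $H_n(w)$ one at a time, we obtain $M\subset\rho(H_{n+1}(v))$.
\end{proof}

\begin{lemma}\label{free}
Let $\Lambda$ be as in Theorem~\ref{tech}. An element of $\Lambda$ which acts trivially on one of the trees and fixes a vertex of the other is the identity.
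\end{lemma}

\begin{proof}
By symmetry, it is enough to consider the kernel $K$ of the action of $\Lambda$ on $T_2$. Suppose that some $k\ne e$ in $K$ fixes a vertex of $T_1$. As $T_1$ is connected, $k$ fixes some $x\in X_1$ while moving a neighbor of $x$. Then $\rho_x(K(x))$ is a non-trivial normal subgroup of the local group, so $K(x)$ is transitive on $E(x)$.

By local transitivity, every vertex $y$ at even distance from $x$ lies in $\Lambda x$. Since $K$ is normal, $K(y)$ is transitive on $E(y)$ for all these $y$. Hence the vertices at odd distance from $x$ lie in a single $K$-orbit, and $K$ has finitely many orbits on $X_1$.

For $v\in X_2$, apply \eqref{index} to the groups $K<\Lambda(v)$ acting on $X_1$. It shows that $\pr_2(\Lambda(v))\cong\Lambda(v)/K$ is finite. Thus $\pr_2(\Lambda)$ is discrete, contrary to the hypothesis.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{tech}]
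Put $H=\Lambda(x)$ and $\rho=\rho_x$. The action of $H$ on $T_2$ has finite vertex stabilizers, and is faithful by Lemma~\ref{free}. Since $H_n(w)=\Lambda_n(x,w)$, Lemma~\ref{comm} shows that $N(x)$ is solvable. It is normal in $\rho(H)$ because conjugation by $H$ permutes the groups $H_2(w)$.

Two points $(x,w)$ and $(x,w')$ in the same $\Lambda$-orbit are in the same $H$-orbit, so $H$ has at most $m$ orbits on $X_2$. Therefore the quotient of $T_2$ by $\ker\rho$ is a connected graph with at most $m\cdot d!=r-1$ vertices. Given $v,w\in X_2$, we can thus find $h\in\ker\rho$ such that $hw$ is at distance at most $r-2$ from $v$. Then
\[
H_r(v)\subset H_2(hw)=hH_2(w)h^{-1},
\]
whence $\rho(H_r(v))\subset\rho(H_2(w))$. As $w$ is arbitrary, $\rho(H_r(v))\subset N(x)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Being locally transitive, $G_i$ has at most two orbits on $X_i$. So the degrees of both trees are bounded by some $d$, and the cocompact group $\Gamma$ has a finite number $m$ of orbits on $X$. Put $r=m\cdot d!+1$ and fix $(u,v)\in X$.

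Let $\Lambda$ be discrete with $\Gamma<\Lambda<G_1\times G_2$. The group $\pr_i(\Lambda)$ is dense in $G_i$, so it is non-discrete and has the same local groups as $G_i$. Hence Theorem~\ref{tech} applies, and by the hypothesis on $G_1$ all the groups $N(x)$ are trivial.

It follows that whenever an element $\lambda\in\Lambda_r(u,v)$ fixes a vertex $x\in X_1$, it fixes all neighbors of $x$. Since it fixes $u$, it acts trivially on $T_1$, and $\lambda=e$ by Lemma~\ref{free}. The stabilizer of $(u,v)$ in $\Lambda$ therefore acts faithfully on $B(v,r)$, and \eqref{index} gives
\begin{equation}\label{bound}
[\Lambda:\Gamma]\le m\cdot|B(v,r)|!\,.
\end{equation}
The right-hand side does not depend on $\Lambda$, so Proposition~\ref{crit} completes the proof.
\end{proof}

\begin{remark}\label{sections}
Drop the hypothesis on solvable normal subgroups from Theorem~\ref{main}, and suppose that the local group of each $G_i$ is independent of the vertex. Let $S_i$ be a point stabilizer in this group and $M_i$ a simple factor of a minimal normal subgroup. Keep $r,u,v$ as above, and let $W<G_1\times G_2$ be the open subgroup fixing $B(u,r)\times B(v,r)$ pointwise. We claim that \emph{if a discrete group $\Lambda$ with $\Gamma<\Lambda<G_1\times G_2$ meets $W$ non-trivially, then $M_1$ and $M_2$ have prime order, $M_1$ embeds in $S_2$, and $M_2$ embeds in $S_1$.} This implies \cite[Theorem 2.3]{BuMo2}, where the conclusion is that $M_1$ is a section of $S_2$ and $M_2$ a section of $S_1$.

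Indeed, an element $\lambda\neq e$ of $\Lambda\cap W$ acts non-trivially on $T_1$ by Lemma~\ref{free}. So $\rho_x(\lambda)\ne e$ at some vertex $x$ which it fixes, and $N(x)$ is non-trivial. Being solvable, $N(x)$ contains an abelian minimal normal subgroup of the local group. That subgroup is transitive, hence self-centralizing, hence the only minimal normal subgroup. Thus $M_1$ has prime order $p$, and $p$ divides $|N(x)|$, which divides $|\Lambda_2(x,v)|$. An element of order $p$ in $\Lambda_2(x,v)$ fixes an edge of $T_2$, but not all of $T_2$, again by Lemma~\ref{free}. At some vertex of $T_2$ it therefore induces a permutation of order $p$ with a fixed point. So $M_1$ embeds in $S_2$, and the rest follows by symmetry.
\end{remark}

\begin{thebibliography}{BuMo2}

\bibitem[BaKu]{BaKu} H. Bass and R. Kulkarni, \emph{Uniform tree lattices}, J. Amer. Math. Soc. 3 (1990), 843--902.

\bibitem[BuMo1]{BuMo1} M. Burger and S. Mozes, \emph{Groups acting on trees: from local to global structure}, Publ. Math. IH\'ES 92 (2000), 113--150.

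\bibitem[BuMo2]{BuMo2} M. Burger and S. Mozes, \emph{Lattices in products of trees and a theorem of H.C. Wang}, Bull. London Math. Soc. 46 (2014), 1126--1132. Statements are cited with the numbering of arXiv:1305.4922.

\bibitem[CaLB]{CaLB} P.-E. Caprace and A. Le Boudec, \emph{Bounding the covolume of lattices in products}, Compos. Math. 155 (2019), 2296--2333.

\bibitem[CaVa]{CaVa} P.-E. Caprace and J. Vast, \emph{Ascending chains of irreducible lattices, bi-reversible automata and affine arithmetic groups}, arXiv:2607.14856.

\bibitem[Fa]{Fa} P.S. Fan, \emph{The Thompson--Wielandt theorem}, Proc. Amer. Math. Soc. 97 (1986), 590--592.

\bibitem[Gl]{Gl} Y. Glasner, \emph{A two-dimensional version of the Goldschmidt--Sims conjecture}, J. Algebra 269 (2003), 381--401.

\bibitem[KaMa]{KaMa} D.A. Kazhdan and G.A. Margulis, \emph{A proof of Selberg's hypothesis}, Mat. Sb. 75 (1968), 163--168.

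\bibitem[Re]{Re} C.D. Reid, \emph{Rigid stabilizers and local prosolubility for boundary-transitive actions on trees}, arXiv:2301.09078.

\bibitem[Wa]{Wa} H.C. Wang, \emph{On a maximality property of discrete subgroups with fundamental domain of finite measure}, Amer. J. Math. 89 (1967), 124--132.

\end{thebibliography}

\end{document}
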